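\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kpc}{\kappa_{pc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\title[The sharp threshold for phase-locking]{The sharp threshold for phase-locking from random initial phases in the inertial Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the coupling strength at which a large Kuramoto ensemble, with or without inertia, phase-locks from uniformly random initial phases. The standard deviation of the natural frequencies is assumed small compared with their range, as it is for samples from any law with unbounded support. Let $\kappa_c$ be the coupling strength above which a phase-locked state exists, and $\kpc$ the one above which the given solution locks. We prove that $\kpc/\kappa_c$ converges in probability to a function of the normalized inertia $m\kappa_c$, namely Tricomi's threshold for a single damped pendulum. The two critical strengths therefore agree asymptotically if $m\kappa_c$ is at most a constant close to $0.70$, and differ otherwise. This answers a question of Cho, Dong, Ha and Ryoo for such ensembles. For the first-order model with Gaussian or Lorentzian frequencies the agreement is exact: with probability tending to one, the solution locks for almost every $\kappa>\kappa_c$. The proof follows the solution through a latency stage, a condensation stage, and a final stage in which the fastest oscillators are captured or escape.
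\end{abstract}

\maketitle

\section{Introduction}

A population of oscillators with different intrinsic rhythms can settle on a common one if its members interact strongly enough. The Kuramoto model \cite{Ku} is the standard setting in which to ask how strong the interaction must be. Its inertial version describes generators in power networks \cite{BH} and flashing fireflies \cite{Er}. For $j\in[N]:=\{1,\dots,N\}$, the phases obey
\begin{equation}\label{model}
m\ddot\theta_j+\dot\theta_j=\nu_j+\frac{\kappa}{N}\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad (\theta_j,\dot\theta_j)(0)=(\theta_j^0,\omega_j^0).
\end{equation}
Here $m\ge0$ is the inertia, $\kappa>0$ is the coupling strength, and $\cV=(\nu_j)$ is the vector of natural frequencies, with mean $\nu_c$. We write $\Theta^0=(\theta^0_j)$ and $\Omega^0=(\omega^0_j)$. The case $m=0$ is the first-order model. There the initial velocities are not prescribed, and we put $\Omega^0=0$ in all formulas.

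A solution exhibits \emph{asymptotic phase-locking}, or simply \emph{locks}, if all differences $\theta_j-\theta_k$ converge as $t\to\infty$. It is a \emph{phase-locked state} if they are constant. Ha and Ryoo \cite{HR} distinguish the \emph{critical} and the \emph{pathwise critical} coupling strengths
\begin{align*}
\kappa_c&:=\inf\{\kappa>0:\ \eqref{model}\text{ has a phase-locked state}\},\\
\kpc&:=\inf\{\kappa_*>0:\ \text{the solution with data }(\Theta^0,\Omega^0)\text{ locks for every }\kappa>\kappa_*\}.
\end{align*}
The first depends only on $\cV$ and is known exactly \cite{VM}. The second satisfies $\kpc\ge\kappa_c$ and depends on the global dynamics. The computation of $\kpc$ was posed as a problem in \cite{HR}. Cho, Dong, Ha and Ryoo asked whether the two strengths coincide, with or without inertia \cite[Question 6.3]{CDHR}; see also \cite[Conjecture 1.1]{CDHR2}.

\subsection{Main results}
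Throughout, the initial phases are independent and uniform on $[0,2\pi)$. The vectors $\cV$ and $\Omega^0$ are deterministic and depend on $N$. Put
\[
M:=\max_j|\nu_j-\nu_c|,\qquad \sigma^2:=\Var(\cV)+\Var(\Omega^0),
\]
where $\Var$ is the empirical variance. Our standing assumption is the first of the following conditions. The other two give refinements.
\begin{itemize}
\item[$(\cF_1)$] As $N\to\infty$, we have $M\to1$ and $\sigma\to0$, and $\max_{j,k}|\omega_j^0-\omega_k^0|$ stays bounded.
\item[$(\cF_2)$] For each $\eta>0$ and all large $N$, at least $\log N$ indices satisfy $|\nu_j-\nu_c|>1-\eta$.
\item[$(\cF_3)$] For some $c>0$ and all large $N$, at most $N^{1-c}$ indices satisfy $|\nu_j-\nu_c|>M/100$, and only one satisfies $|\nu_j-\nu_c|>(1-(\log N)^{-2})M$.
\end{itemize}
The requirement $M\to1$ only fixes the unit of time.

The answer involves the pendulum $m\ddot x+\dot x+\kappa\sin x=\nu$. A \emph{running solution} for $(\nu,\kappa)$ is an orbit $\dot x=p(x)$, where $p$ is a positive $2\pi$-periodic $C^1$ function with
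\begin{equation}\label{running}
mpp'+p+\kappa\sin x=\nu .
\end{equation}
We define the \emph{Tricomi threshold} by
\[
\kappa_T(m):=\sup\{\kappa>0:\ \text{there is a running solution for }(1,\kappa)\}.
\]

\begin{theorem}\label{T1}
Fix $m\ge0$ and assume $(\cF_1)$. Then $\kappa_c\to1$, and the following assertions hold.
\begin{enumerate}
\item (Pathwise critical coupling strength) $\kpc\to\kappa_T(m)$ in probability as $N\to\infty$.
\item (Sharp transition) Assume also $(\cF_2)$, and let $\eta>0$. With probability tending to one, the solution locks for every $\kappa\ge\kappa_T(m)+\eta$ and for no $\kappa\le\kappa_T(m)-\eta$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{S5}.
\end{proof}

\begin{remark}
The function $\kappa_T$ is classical \cite{Tr,Ur,AVK}. For $0<\beta\le1$, the equation $\ddot x+\alpha\dot x+\sin x=\beta$ has a running solution exactly when $\alpha<\alpha_{cr}(\beta)$. The function $\alpha_{cr}$ is continuous, $\alpha_{cr}(\beta)\sim\pi\beta/4$ as $\beta\to0$, and numerically $\alpha_{cr}(1)\approx1.193$. Together with Lemma \ref{Lpend} below, this gives
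\[
\kappa_T(m)=1\iff m\le m_T:=\alpha_{cr}(1)^{-2}\approx0.70,\qquad \kappa_T(m)\sim\frac{\pi^2}{16}\,m\quad(m\to\infty).
\]
Thus inertia does not move the limiting threshold until $m\kappa_c$ exceeds $m_T$. Beyond that value it raises the threshold, even for oscillators that start at rest. The proofs do not use the facts quoted in this remark.
\end{remark}

Without inertia, the margin $\eta$ can be removed.

\begin{theorem}\label{T2}
Let $m=0$ and assume $(\cF_1)$ and $(\cF_3)$. With probability tending to one, the solution locks for Lebesgue almost every $\kappa>\kappa_c$.
\end{theorem}

\begin{corollary}\label{C1}
Let the $\nu_j$ be independent samples from a law with unbounded support, independent of $\Theta^0$. Let $\Omega^0=0$ and $m=\mu/\kappa_c$, with $\mu\ge0$ fixed. Then
\[
\kpc/\kappa_c\to\kappa_T(\mu)\quad\text{in probability}.
\]
For a Gaussian law, the transition in $\kappa/\kappa_c$ is sharp as in Theorem \ref{T1}(2). For a Gaussian or Lorentzian law and $\mu=0$, the conclusion of Theorem \ref{T2} holds.
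\end{corollary}
\begin{proof}
Theorem \ref{T2} and the corollary are proved in Section \ref{S6}.
\end{proof}

Earlier results for generic data are sufficient conditions. Let $R^0=|N^{-1}\sum_je^{\ii\theta^0_j}|$, and let $\cD(\cV)$ be the diameter of $\cV$. For $m=0$, Ha, Kim and Ryoo \cite{HKR} showed that $\kpc$ is finite for generic data, and Ha and Ryoo \cite{HR} proved $\kpc\le1.6\,\cD(\cV)/|R^0|^2$. Random phases have $|R^0|^2$ of order $1/N$, so this bound is of order $N\kappa_c$. For $m>0$, \cite[Theorem 1.1]{CDHR} gives locking when $\cD(\cV)/\kappa$, $\cD(\Omega^0)/\kappa$ and $m\kappa$ are small multiples of $|R^0|^2$. In our setting this range of $\kappa$ is empty with probability tending to one. We know of no earlier determination of $\kpc$ for large disordered ensembles.

The relevance of the pendulum was recognized by Tanaka, Lichtenberg and Oishi \cite{TLO}. Their mean-field theory assumes a steady field and a slowly increasing coupling, and lets each oscillator drift until its running solution disappears. Olmi, Navas, Boccaletti and Torcini \cite{ONBT} used this rule to estimate the coupling needed for nearly complete synchronization. Theorem \ref{T1} proves that the same rule gives the threshold for the finite system at constant coupling. The rescaling of Gaussian frequencies by their extreme value appears in the study of $\kappa_c$ by Bronski, DeVille and Park \cite{BDP}.

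\subsection{Roadmap}
After the preliminaries of Section \ref{S2}, we follow the solution through three stages.
\begin{itemize}
\item Stage A (latency, Section \ref{S3}). The initial fluctuation of the order parameter grows to a fixed size in a time of order $\log N$. This holds on a single event, for all $\kappa\ge1/2$ at once.
\item Stage B (condensation, Section \ref{S4}). Seen from the end of Stage A, the mean field converges to an entire solution of the continuum model of identical oscillators. An analyticity argument shows that this solution leaves no mass at the antipode. Hence almost all oscillators form one permanent cluster.
\item Stage C (capture or escape, Section \ref{S5}). Each remaining oscillator is a pendulum driven by the cluster. Above $\kappa_T$ all of them are captured. Below $\kappa_T$, a conserved action shows that a fast oscillator with a suitable phase is still running after Stage B.
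\end{itemize}
Section \ref{S6} treats the immediate neighborhood of $\kappa_c$. Section \ref{S7} lists what remains open, and Appendix \ref{App} contains the estimates for the pendulum.

\subsection{Notations and conventions}
For vectors indexed by $[N]$ we write $\av{x}=N^{-1}\sum_jx_j$, $\av{x,y}=\av{xy}$, $\|x\|^2=\av{|x|^2}$ and $\cD(x)=\max_{j,k}|x_j-x_k|$. Functions act componentwise, and $x_\cA$ is the restriction of $x$ to $\cA\subset[N]$. We set
\[
Z:=\av{e^{\ii\theta}},\qquad R:=|Z|,\qquad Z^0:=Z(0),\qquad F_j:=\im(Ze^{-\ii\theta_j}),
\]
so that the coupling term in \eqref{model} is $\kappa F_j$. The expression $e^{-t/m}$ means $0$ when $m=0$. Constants $c,C>0$ do not depend on $N$. Condition $(\cF_1)$ is in force from now on, $N$ is large, and all statements apply equally along subsequences of $N$.

\section{Preliminaries}\label{S2}

\subsection{Symmetries and the Duhamel formula}
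By Galilean invariance \cite[Proposition 2.1]{CDHR}, we assume $\av{\nu}=\av{\omega^0}=0$. Reversing the signs of all phases and frequencies preserves locking and the law of $\Theta^0$ modulo $2\pi$. The uncoupled motion is
\[
\psi_j(t):=\theta_j^0+\nu_jt+m(\omega_j^0-\nu_j)(1-e^{-t/m}).
\]
It does not depend on $\kappa$. Its velocities are deterministic and uniformly bounded, and $\|\dot\psi\|\le\sigma$. Duhamel's formula reads
\begin{equation}\label{duhamel}
\theta_j=\psi_j+u_j,\qquad u_j(t)=\kappa\int_0^t(1-e^{-(t-s)/m})F_j(s)\,ds .
\end{equation}

\subsection{Phase-locked states}
We use one consequence of the {\L}ojasiewicz gradient inequality.

\begin{proposition}[{\cite{HJ}; see \cite[Proposition 3.1 and Remark 3.1]{CDHR}, and \cite[Section 2.2]{HR} for $m=0$}]\label{Ploj}
A solution of \eqref{model} with $\sup_{t\ge0}\cD(\theta(t))<\infty$ locks.
\end{proposition}

The next lemma is essentially contained in \cite{VM}. It gives $\kappa_c\to1$ under $(\cF_1)$.

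\begin{lemma}\label{Lkc}
If $\Var(\cV)<M^2$, then $M\le\kappa_c\le M/(1-\Var(\cV)/M^2)$. For $\kappa>\kappa_c$ there is $H\in[M,\kappa]$ such that $\theta_j^*=\arcsin(\nu_j/H)$ is a phase-locked state and $\kappa\av{e^{\ii\theta^*}}=H$.
\end{lemma}
\begin{proof}
A phase-locked state satisfies $\nu_j=-\kappa F_j$. Hence $H=\kappa R$ obeys
\[
M\le H\le\kappa\av{(1-\nu^2/H^2)^{1/2}}.
\]
Conversely, if these inequalities hold for some $H$, they also hold for larger $\kappa$. Increasing $H$ until the second becomes an equality gives the stated $\theta^*$. For the upper bound on $\kappa_c$, take $H=M$ and use $\sqrt{1-s}\ge1-s$.
\end{proof}

\subsection{The damped pendulum}
Comparison with pendulum orbits is a classical tool in the theory of phase-locked loops \cite{LPS}. We need it for
\begin{equation}\label{forced}
m\ddot x+\dot x+\kappa\sin x=\tau(t),\qquad t\ge0,
\end{equation}
with a continuous torque $\tau$.

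\begin{lemma}\label{Lpend}
We have $1\le\kappa_T(m)<\infty$ and $\kappa_T(0)=1$. Moreover, the following assertions hold.
\begin{enumerate}
\item If $\kappa<\kappa_T$, there is $\nu_0<1$ such that $(\nu,\kappa)$ has a running solution for every $\nu\ge\nu_0$. If $\kappa>\kappa_T$, there is $\nu>1$ such that $(\nu,\kappa)$ has none.
\item If $(\nu,\kappa)$ has no running solution and $\sup|\tau|<\nu$, every solution of \eqref{forced} is bounded.
\item Let $m>0$, let $p$ be a running solution for $(\nu,\kappa)$, and let $\tau>\nu$. If $\dot x(0)>p(x(0))$, then $x(t)\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{App}.
\end{proof}

\section{Stage A (latency)}\label{S3}

Let $\lambda=\lambda(\kappa)$ be the positive root of $m\lambda^2+\lambda=\kappa/2$, and put $\lambda_0=\lambda(1/2)$. We show that $R$ grows at the rate $\lambda$. We use a Volterra equation for the order parameter, as in the linear theory of \cite{SMM}. Escape from an unstable state in a time of order $\log N$ is familiar for other particle systems \cite{HKN,GPY}.

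\subsection{The good event}

\begin{lemma}\label{Levent}
There are numbers $\delta_N\to0$ and events $\cE_N$ with $\mathbb P(\cE_N)\to1$ on which
\begin{enumerate}
\item $(\log N)^{-1}\le\sqrt N R^0\le\log N$;
\item $|\av{e^{\ii\psi(t)}}-Z^0|\le\delta_NR^0e^{\lambda_0t/2}$ for all $t\ge0$;
\item $|\av{e^{\ii(\psi(t)+\psi(s))}}|+|\av{e^{\ii k\psi(t)}}|\le\delta_N$ for $0\le s,t\le\log^2N$ and integers $1\le k\le\log N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variable $\sqrt NZ^0$ converges in law to a complex Gaussian, which gives (1).

The left side of (2) is at most $e^{\lambda_0t/2}Y$, where $Y=\int_0^\infty e^{-\lambda_0s/2}|\av{\dot\psi e^{\ii\psi}}(s)|\,ds$. By independence, $\mathbb EY\le2\sigma/(\lambda_0\sqrt N)$. Since $\sigma\to0$, we get $Y/R^0\to0$ in probability.

Each average in (3) has second moment $1/N$ and is $(\sigma\log N)$-Lipschitz in each time variable. Apply Chebyshev's inequality at level $1/\log N$ on a grid of mesh $(\log N)^{-2}$. The total probability of failure is $O(N^{-1}\log^{11}N)$.
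\end{proof}

\subsection{A Volterra equation}\label{SSvolt}
In the rest of this section, $\kappa\ge1/2$ and $\Theta^0\in\cE_N$, and all estimates are uniform in both. We measure time in units of $1/\lambda$ and call this \emph{scaled time}. A prime denotes the corresponding derivative. Set
\[
a=\frac{m\lambda}{1+m\lambda},\qquad b=1-a,\qquad G(t)=\frac{1-e^{-bt/a}}{b}.
\]
The kernel $G$ is nondecreasing, and $0\le G(t)\le\min\{1/b,t/a\}\le1+t$. Formula \eqref{duhamel} becomes $u_j=2G*F_j$. For a function $f$, put
\[
[f]_t:=\sup_{s\le t}e^{(t-s)/2}|f(s)|,
\]
where $s$ ranges over the domain of $f$. Note that $e^{(t-s)/2}[f]_s\le[f]_t$ for $s\le t$, and that $[G*f]_t\le6[f]_t$. The function $U:=2G*R$ is nondecreasing, and
\begin{equation}\label{U}
|u_j|\le U\le12[Z]_t,\qquad |u_j'|\le U'.
\end{equation}

We expand $Z=\av{e^{\ii\psi}e^{\ii u}}$ to first order in $u$, with an error of at most $U^2/2$. In the identity $\ii u_j=G*(Ze^{-\ii\theta_j}-\bar Ze^{\ii\theta_j})$ we replace $\theta_j$ by $\psi_j$, with an error of at most $U^2$. Hence, up to an error of at most $216[Z]_t^2$,
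\[
Z(t)=\av{e^{\ii\psi(t)}}+\int_0^tG(t-s)\Big(\av{e^{\ii(\psi(t)-\psi(s))}}Z(s)-\av{e^{\ii(\psi(t)+\psi(s))}}\bar Z(s)\Big)ds .
\]
The first average in the integral differs from $1$ by at most $\sigma(t-s)/\lambda_0$. By Lemma \ref{Levent}, the function $h:=Z-G*Z$ therefore satisfies
\begin{equation}\label{h}
|h(t)-Z^0|\le\delta_NR^0e^{t/2}+\big(o(1)+216[Z]_t\big)[Z]_t,\qquad 0\le t\le\log N .
\end{equation}

The Laplace transform of $G$ is $1/(a\zeta^2+b\zeta)$, and $a\zeta^2+b\zeta-1=(\zeta-1)(a\zeta+1)$. So the resolvent kernel of $G$ is $(e^t-e^{-t/a})/(1+a)$. Define the unstable component $y(t):=(1+a)^{-1}\int_0^te^{t-s}h(s)\,ds$. Then
\begin{equation}\label{y}
y'=y+\frac h{1+a},\qquad Z-y=h-\frac{e^{-t/a}*h}{1+a},\qquad [Z-y]_t\le2[h]_t .
\end{equation}

\subsection{Growth of the order parameter}
Let $r\in(0,10^{-6}]$ be a universal constant. It will be fixed in the proof of Proposition \ref{Plimit}.

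\begin{proposition}\label{Platency}
There are continuous real functions $t_*(\kappa)>16$ and $\varphi_N(\kappa)$ such that
\begin{enumerate}
\item $t_*=(\frac12+o(1))\log N$, $\ \varphi_N=o(\log N)$ and $y(t_*)=2re^{\ii\varphi_N}$;
\item $[Z]_{16}=o(1)$, $\ [Z]_t\le2R(t)$ for $16\le t\le t_*$, and $r<R(t_*)\le[Z]_{t_*}\le3r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $t^\sharp$ be the smaller of $\log N$ and the first time at which $[Z]_t=3r$. On $[0,t^\sharp]$, estimate \eqref{h} gives $[h]_t\le2R^0e^{t/2}+[Z]_t/400$. By \eqref{y},
\begin{equation}\label{hy}
[h]_t\le4R^0e^{t/2}+[y]_t/200 .
\end{equation}
Since $[y]_t\le\int_0^te^{t-s}[h]_s\,ds$, Gr\"onwall's inequality gives $[y]_t+[Z]_t\le CR^0$ for $t\le\min\{16,t^\sharp\}$. Thus $t^\sharp>16$, and $h=(1+o(1))Z^0$ on $[0,16]$. It follows that
\[
y(16)=(1+o(1))\frac{e^{16}-1}{1+a}Z^0,\qquad |y(16)|>800R^0e^{8}.
\]

Let $t_0<16$ be the first time at which $|y(t)|=800R^0e^{t/2}$. The condition
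\[
[y]_t=|y(t)|\ge800R^0e^{t/2}
\]
holds at $t_0$. Whenever it holds with $t\le t^\sharp$, \eqref{hy} gives $[h]_t\le|y(t)|/100$, so that
\begin{equation}\label{cone}
|y'/y-1|\le1/100,\qquad [Z-y]_t\le|y(t)|/50 .
\end{equation}
In particular $e^{-t/2}|y|$ has positive derivative. Hence the condition and \eqref{cone} persist on $[t_0,t^\sharp]$.

Since $R^0N^{0.99}\to\infty$, we must have $t^\sharp<\log N$. Then $[Z]_{t^\sharp}=3r$ and $|y(t^\sharp)|>2r$. Let $t_*\in(16,t^\sharp)$ be the first time at which $|y|=2r$. The crossing is transversal, so $t_*$ is continuous in $\kappa$. Assertion (2) follows from \eqref{cone}.

On $[16,t_*]$, estimates \eqref{h} and \eqref{cone} give $|y'/y-1|\le Ce^{-t/4}+o(1)+C|y|$, and $\int_{16}^{t_*}|y|\le C$. Take the branch of $\log(y/Z^0)$ that is principal at $t=16$ and continuous in $t$. It is jointly continuous in $(t,\kappa)$, and
\[
\log\big(y(t_*)/Z^0\big)=(1+o(1))t_*+O(1).
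\]
The real part, with Lemma \ref{Levent}(1), gives the asymptotics of $t_*$. We take $\varphi_N$ to be the imaginary part plus $\arg Z^0\in[0,2\pi)$.
\end{proof}

\section{Stage B (condensation)}\label{S4}

We return to the original time and put
\[
T_N:=t_*/\lambda,\qquad Z_N(t):=e^{-\ii\varphi_N}Z(T_N+t),\qquad \alpha_j:=\psi_j(T_N)-\varphi_N,
\]
with $Z_N=0$ for $t<-T_N$. These quantities depend on the coupling strength.

\subsection{The limiting field}
Let $Z_\kappa$ be a continuous field on $\mathbb R$ that decays exponentially at $-\infty$. Let $X(t;\alpha,\nu)$ be the unique solution of
\begin{equation}\label{X}
X(t)=\alpha+\nu t+\kappa\int_{-\infty}^t(1-e^{-(t-s)/m})\im\big(Z_\kappa(s)e^{-\ii X(s)}\big)ds .
\end{equation}
It solves $m\ddot X+\dot X=\nu+\kappa\im(Z_\kappa e^{-\ii X})$, and it increases by $2\pi$ when $\alpha$ does. The functions $X$ and $\dot X$ are continuous in $(t,\alpha,\nu)$ and real analytic in $\alpha$. To see the latter, write the force as $(Z_\kappa e^{-\ii X}-\bar Z_\kappa e^{\ii X})/2\ii$. Picard iteration converges for $|\im\alpha|\le1$ on a half-line $t\le t_0$, and afterwards the flow is analytic in the state.

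\begin{proposition}\label{Plimit}
For each $\kappa\ge1/2$ there is such a field $Z_\kappa\not\equiv0$, depending only on $m$ and $\kappa$, with
\begin{equation}\label{self}
Z_\kappa(t)=\frac1{2\pi}\int_0^{2\pi}e^{\ii X(t;\alpha,0)}d\alpha
\end{equation}
and the following property. For any couplings $1/2\le\kappa_N\to\kappa$ and any $\Theta^0\in\cE_N$, we have $Z_N\to Z_\kappa$ locally uniformly, and
\begin{equation}\label{approx}
\theta_j(T_N+\cdot)-\varphi_N-X(\cdot\,;\alpha_j,\nu_j)\to0\quad\text{in }C^1_{\rm loc},\text{ uniformly in }j.
\end{equation}
Moreover, the empirical measure of $(\alpha_j\bmod2\pi,\nu_j)$ converges weakly to $\frac{d\alpha}{2\pi}\otimes\delta_0$.
\end{proposition}
\begin{proof}
The last claim follows from Lemma \ref{Levent}(3) and $\sigma\to0$.

The $Z_N$ are uniformly Lipschitz on compact intervals, and $|Z_N(t)|\le3re^{\lambda(\kappa_N)t/2}$ for $t\le0$. Along a subsequence they converge to a field $Z_\kappa$, locally uniformly and in $L^1(-\infty,T)$ for every $T$. Also $|Z_\kappa(0)|\ge r$. Since $T_N\to\infty$, for each fixed $s$ we have
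\[
\max_j|\psi_j(T_N+s)-\varphi_N-\alpha_j-\nu_js|\to0 .
\]
Subtract the integrals in \eqref{duhamel} and \eqref{X}. Dominated convergence and Gr\"onwall's inequality, with the integrable weight $\kappa|Z_\kappa|$, show that the difference tends to zero uniformly in $j$ and $t\le T$. Differentiating the two integrals then gives \eqref{approx}. Averaging $e^{\ii\theta_j}$ over $j$ gives \eqref{self}.

It remains to show that the limit is unique. We use scaled time, centered at $t_*$, and rotate by $-\varphi_N$. By dominated convergence, $h$ and $y$ converge together with $Z$. So a limit $Z$ satisfies \eqref{y} on $(-\infty,0]$, with convolutions taken from $-\infty$, and with $y(0)=2r$ and $[Z]_0\le3r$. Write $X(\cdot\,;\alpha,0)=\alpha+u$, so that $u=2G*\im(Ze^{-\ii\alpha-\ii u})$. By \eqref{self},
\[
h=\frac1{2\pi}\int_0^{2\pi}e^{\ii\alpha}\Big(e^{\ii u}-1-\ii u+2\ii\,G*\im\big(Ze^{-\ii\alpha}(e^{-\ii u}-1)\big)\Big)d\alpha .
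\]
For two limits $Z$ and $\tilde Z$, we have $[u]_0,[\tilde u]_0\le36r$ and $[u-\tilde u]_0\le24[Z-\tilde Z]_0$. Hence $[h-\tilde h]_0\le Cr[Z-\tilde Z]_0$, with $C$ universal. Solving the equation for $y-\tilde y$ backward from its zero at $t=0$ gives $[y-\tilde y]_0\le2[h-\tilde h]_0$. By \eqref{y}, $[Z-\tilde Z]_0\le4Cr[Z-\tilde Z]_0$.

We fix $r<1/(4C)$. Then $Z=\tilde Z$ for $t\le0$. For $t>0$, equality follows from \eqref{X}, \eqref{self} and Gr\"onwall's inequality.
\end{proof}

\subsection{No mass remains at the antipode}
For large $m\kappa$ the map $\alpha\mapsto X$ need not be monotone. An interval of labels could then conceivably come to rest opposite the mean field. Analyticity rules this out.

\begin{lemma}\label{Lanti}
There is a function $\phi(t)$ such that, for almost every $\alpha$,
\[
e^{\ii(X(t;\alpha,0)-\phi(t))}\to1\quad\text{and}\quad\dot X(t;\alpha,0)\to0\qquad\text{as }t\to\infty .
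\]
\end{lemma}
\begin{proof}
In this proof $X=X(t;\alpha,0)$, $R=|Z_\kappa|$, and $\|\cdot\|$ is the norm of $L^2(d\alpha/2\pi)$.

\smallskip\noindent$\bullet$ Step 1 (the field becomes steady). By \eqref{self}, the energy $\frac m2\|\dot X\|^2-\frac\kappa2R^2$ has derivative $-\|\dot X\|^2$. It vanishes at $-\infty$, is bounded below, and is not constant. So it has a negative limit at $+\infty$, and $\|\dot X\|^2$ is integrable. The first three time derivatives of $X$ are bounded. Hence $\|\dot X\|\to0$, and then $\|\ddot X\|\to0$ by interpolation. It follows that $\dot Z_\kappa,\ddot Z_\kappa\to0$ and $R\to R_\infty>0$.

For large $t$, write $Z_\kappa=Re^{\ii\phi}$ and $x=X-\phi$. Then $\dot\phi,\ddot\phi\to0$, and
\begin{equation}\label{asym}
m\ddot x+\dot x+\kappa R(t)\sin x=-m\ddot\phi-\dot\phi .
\end{equation}

\noindent$\bullet$ Step 2 (every label converges). Put $k=\kappa R_\infty$ and $W=\frac m2\dot x^2-k\cos x+\beta m\dot x\sin x$, with $\beta>0$ small. Uniformly in $\alpha$, as $t\to\infty$,
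\[
\dot W=-\dot x^2+\beta(m\dot x^2\cos x-\dot x\sin x-k\sin^2x)+o(1)\le-c(\dot x^2+\sin^2x)+o(1).
\]
Let $\rho$ be the distance from $(x,\dot x)$ to $\pi\mathbb Z\times\{0\}$. The point $(x,\dot x)$ moves with bounded speed, and $W=\pm k$ where $\rho=0$. We obtain two facts, each valid after a time independent of $\alpha$.
\begin{itemize}
\item[(a)] Any given level other than $\pm k$ is crossed by $W$ only downward.
\item[(b)] Given $\delta\in(0,1]$, we have $\dot W\le-c\delta^2$ where $\rho\ge\delta/2$. Each passage across the ring $\delta/2\le\rho\le\delta$ lowers $W$ by at least $3c_\delta$, for some $c_\delta\in(0,k)$.
\end{itemize}
By (a), $W$ converges. By (b), $\rho\to0$. Thus $(x,\dot x)\to(n(\alpha)\pi,0)$ for an integer $n(\alpha)$, and $n(\alpha+2\pi)=n(\alpha)+2$. Let $S$ be the set of $\alpha$ for which $n(\alpha)$ is odd. By (a) at level $0$, its complement is open.

\smallskip\noindent$\bullet$ Step 3 ($S$ is locally an analytic set). Let $\alpha_0\in S$ and $n=n(\alpha_0)$. Choose $t_0$ so large that the following hold from $t_0$ on: (a) for the levels $k\pm c_1$, (b) for $\delta=1$, the bound $R\ge R_\infty/2$, and, for the label $\alpha_0$, the bounds $\rho<1/2$ and $W<k+c_1$.

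For $\alpha$ near $\alpha_0$, the last two bounds hold at time $t_0$. If $\rho$ later reaches $1$, then $W$ drops below $k-c_1$ for good, and $\alpha\notin S$. Hence, near $\alpha_0$,
\begin{equation}\label{stay}
\alpha\in S\iff|x(t,\alpha)-n\pi|<1\ \text{ for all }t\ge t_0,
\end{equation}
and in that case $n(\alpha)=n$.

The difference $z$ of two solutions of \eqref{asym} obeying the bound in \eqref{stay} solves
\[
Lz:=m\ddot z+\dot z-q(t)z=0,\qquad 0<c\le q\le\kappa .
\]
If $m=0$, a bounded solution vanishes. Near $\alpha_0$, the set $S$ is then the zero set of $x(t_0,\alpha)-x(t_0,\alpha_0)$.

Let $m>0$. For any such continuous $q$, the map $z\mapsto(Lz,z(t_0))$ is an isomorphism from $C_b^2[t_0,\infty)$ onto $C_b[t_0,\infty)\times\mathbb R$. Indeed, a nonzero solution of $Lz=0$ with $z(t_0)=0$ is monotone and unbounded. Surjectivity follows by solving Dirichlet problems on increasing intervals, with the bounds given by the maximum principle. Apply the analytic implicit function theorem to \eqref{asym} at $x(\cdot,\alpha_0)$. For each $\xi$ near $x(t_0,\alpha_0)$, it gives a solution with $x(t_0)=\xi$ that obeys the bound in \eqref{stay}. This solution is unique by the injectivity just shown, and its initial velocity $\Gamma(\xi)$ is analytic in $\xi$. Near $\alpha_0$, the set $S$ is thus the zero set of the analytic function $\dot x(t_0,\alpha)-\Gamma(x(t_0,\alpha))$.

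\smallskip\noindent$\bullet$ Step 4 (conclusion). By Step 3, the set of accumulation points of $S$ is both open and closed. If it were $\mathbb R$, then $n(\alpha)$ would be constant, contrary to $n(\alpha+2\pi)=n(\alpha)+2$. So $S$ is discrete.
\end{proof}

\subsection{Persistence of the cluster}
The following plays the role of the stability of majority clusters in \cite{HR,CDHR}. Our cluster contains almost every oscillator, so no smallness of $m\kappa$ is needed.

\begin{proposition}\label{Pcluster}
Given $\eta>0$ and $K<\infty$, there is $T\ge0$ with the following property for all large $N$, all $\kappa\in[1/2,K]$ and all $\Theta^0\in\cE_N$. There is a function $\bar\theta$, equal up to a constant to an average of some of the phases, such that
\begin{equation}\label{steady}
|Z-e^{\ii\bar\theta}|+|\dot{\bar\theta}|+|m\ddot{\bar\theta}+\dot{\bar\theta}|\le\eta,\qquad t\ge T_N+T .
\end{equation}
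Consequently each $x_j=\theta_j-\bar\theta$ satisfies
\begin{equation}\label{xj}
|m\ddot x_j+\dot x_j+\kappa\sin x_j-\nu_j|\le(1+\kappa)\eta,\qquad t\ge T_N+T .
\end{equation}
\end{proposition}
\begin{proof}
By compactness it suffices to find $T$ for a given sequence $\kappa_N\to\kappa$, $\Theta^0\in\cE_N$. Let $\ell>0$ be small. By Lemma \ref{Lanti} and Proposition \ref{Plimit}, there are $T$ and, for large $N$, a set $\cA$ with $|\cA|\ge(1-\ell^2)N$ as follows. After shifting phases by multiples of $2\pi$, at time $T_N+T$ we have
\[
\cD(\theta_\cA)\le\ell^2,\qquad |\dot\theta_j|,\,|\nu_j|\le\ell^2\quad(j\in\cA).
\]
For $j,k\in\cA$, the difference $z=\theta_j-\theta_k$ solves
\[
m\ddot z+\dot z=\nu_j-\nu_k-2\kappa_N\sin\frac z2\ \Big\langle\cos\Big(\theta-\frac{\theta_j+\theta_k}2\Big)\Big\rangle .
\]
As long as $\cD(\theta_\cA)\le\ell$, the right side is $-\kappa z+O(\ell^2)$. The equation $m\ddot z+\dot z+\kappa z=0$ is exponentially stable, so $|z|\le C(m,\kappa)\ell^2$. For small $\ell$, the bound $\cD(\theta_\cA)\le\ell$ therefore holds forever.

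Let $\bar\theta$ be the average of $\theta_\cA$. Interactions within $\cA$ cancel, so $m\ddot{\bar\theta}+\dot{\bar\theta}=O(\ell^2)$. Hence $\dot{\bar\theta}=O(\ell^2)$. Finally, $|Z-e^{\ii\bar\theta}|\le\ell+2\ell^2$.
\end{proof}

\section{Stage C and the proof of Theorem \ref{T1}}\label{S5}

\subsection{Very large coupling}
The definition of $\kpc$ involves all large $\kappa$, where the compactness argument of Section \ref{S4} is unavailable. There we use a Lyapunov functional on the torus. Periodic corrections of this kind go back to the theory of phase-locked loops \cite{LPS}.

\begin{proposition}\label{Plarge}
There is $K=K(m)$ such that, for large $N$ and $\Theta^0\in\cE_N$, the solution locks for every $\kappa\ge K$.
\end{proposition}
\begin{proof}
We use the scaled time of Section \ref{SSvolt}. With $\omega=\theta'$ and $w=\nu/\lambda$, the model reads
\[
a\omega'+b\omega=g:=bw+2F .
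\]
The number $d=3/\lambda$ bounds $\cD(w)$, $\max_j|w_j|$ and $\|\psi'\|$. Both $d$ and $d^2/b=9(1+m\lambda)/\lambda^2$ are as small as we wish when $K$ is large. Constants in this proof are universal.

\smallskip\noindent$\bullet$ Step 1 (loss of energy). Since $(R^2)'=2\av{F,\omega}$, the energy $E=\frac a2\|\omega\|^2-R^2$ satisfies $E'=b\av{\omega,w-\omega}$. Insert $\omega=\psi'+u'$ and use $a\psi''=b(w-\psi')$. This gives
\[
E(t)=\frac a2\|\psi'(t)\|^2-|R^0|^2+b\int_0^t\big(\av{u',w-2\psi'}-\|u'\|^2\big)ds .
\]
Let $t_1$ be the first time at which $R=r$. By Proposition \ref{Platency}, $t_1\in(16,t_*)$ and $[Z]_{t_1}\le2r$. By \eqref{U}, $\int_0^{t_1}\|u'\|\le24r$. Also
\[
(1-2e^{-2})r\le|Z(t_1)-Z(t_1-4)|\le4d+\int_{t_1-4}^{t_1}\|u'\|,
\]
so that $\int_0^{t_1}\|u'\|^2\ge r^2/16$. Therefore
\[
E(t_1)\le d^2/2+72bdr-br^2/16\le-br^2/20 .
\]

\noindent$\bullet$ Step 2 (a Lyapunov functional). Fix a smooth, odd, $\pi$-periodic function $\chi$ with $\chi'(s)=1$ whenever $|\sin s|\le1/2$. Define
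\[
B=\frac1{2N^2}\sum_{j,k}(w_j-w_k)\chi(\theta_j-\theta_k),\qquad \cL=E-bB-\frac{ab}4\av{g,\omega}.
\]
We have $|F_j|+|F_k|\ge R|\sin(\theta_j-\theta_k)|$. So, if $R\ge4d$,
\begin{equation}\label{force}
|\sin(\theta_j-\theta_k)|\ge1/2\quad\Longrightarrow\quad|g_j|+|g_k|\ge R/2 .
\end{equation}
Since $\av w=0$, it follows that
\[
|\av{w,\omega}-B'|=\frac1{2N^2}\Big|\sum_{j,k}(w_j-w_k)(\omega_j-\omega_k)\big(1-\chi'(\theta_j-\theta_k)\big)\Big|\le\frac{Cd}R\|\omega\|\|g\| .
\]
This is at most $\frac14\|\omega\|\|g\|$ when $R\ge C_0d$, for a suitable $C_0\ge4$. Next,
\[
\av{F',\omega}=-\frac1{2N^2}\sum_{j,k}\cos(\theta_j-\theta_k)(\omega_j-\omega_k)^2\ge-\|\omega\|^2,
\]
so $(a\av{g,\omega})'\ge\|g\|^2-\|g\|\|\omega\|-2\|\omega\|^2$. Hence, while $R\ge C_0d$,
\begin{equation}\label{decay}
\cL'\le b\Big(-\frac12\|\omega\|^2+\frac12\|\omega\|\|g\|-\frac14\|g\|^2\Big)\le-\frac b8\|g\|^2 .
\end{equation}

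\noindent$\bullet$ Step 3 (trapping). We have $|B|\le Cd$ and $\|g\|\le bd+2R$. Completing the square in $\omega$ gives $\cL\ge-2R^2-Cbd$. At time $t_1$ we have $a\|\omega\|^2\le2$ and $\av{g,\omega}=b\av{w,\omega}+(R^2)'\ge-d\|\omega\|$. Thus $\cL(t_1)\le-br^2/20+Cbd$.

As long as $R\ge C_0d$ after $t_1$, these bounds and \eqref{decay} give $R\ge r\sqrt b/8>C_0d$. So this holds for all $t\ge t_1$, and $\|g\|^2$ is integrable. Since $g'$ is bounded, $g\to0$. By \eqref{force}, eventually $|\sin(\theta_j-\theta_k)|<1/2$ for all $j,k$. The phase differences are bounded, and Proposition \ref{Ploj} applies.
\end{proof}

\subsection{Escape below the threshold}
Below $\kappa_T$ the pendulum can be bistable, so the existence of a running solution does not decide the fate of a fast oscillator. The next lemma does so without any detailed knowledge of the field $Z_\kappa$.

\begin{lemma}\label{Lescape}
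Let $m>0$ and $1/2\le\kappa<\kappa_T$. There is $\alpha^*\in\mathbb R$ with the following property. Suppose that $1/2\le\kappa_N\to\kappa$, that $\Theta^0\in\cE_N$, and that some $j=j(N)$ satisfies $\nu_j\to1$ and $\alpha_j\to\alpha^*$ modulo $2\pi$. Then the solution does not lock for large $N$.
\end{lemma}
\begin{proof}
Write $X=X(t;\alpha,1)$. For each $t$, consider the curve $\alpha\mapsto(X,\dot X)$ in the cylinder $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$. It winds once around the cylinder. It is injective by uniqueness for the differential equation, because $X-t\to\alpha$ at $-\infty$. It is immersed because $(\partial_\alpha X,\partial_\alpha\dot X)$ solves a linear equation and tends to $(1,0)$ at $-\infty$.

Its action $I(t)=\int_0^{2\pi}\dot X\,\partial_\alpha X\,d\alpha$ satisfies
\[
m\dot I=\int_0^{2\pi}\big(1-\dot X+\kappa\im(Z_\kappa e^{-\ii X})\big)\partial_\alpha X\,d\alpha+m\int_0^{2\pi}\dot X\,\partial_\alpha\dot X\,d\alpha=2\pi-I .
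\]
Since $I$ is bounded as $t\to-\infty$, we get $I\equiv2\pi$.

By Lemma \ref{Lpend}(1), there is a running solution $p$ for $(\nu,\kappa)$ with $\nu<1$. Integrating \eqref{running} gives $\int_0^{2\pi}p=2\pi\nu$. Choose $\eta\in(0,1/4)$ with
\[
(2+\kappa+4\|p'\|_\infty)\eta<1-\nu .
\]
Take $T$ from Proposition \ref{Pcluster} with $K=\kappa+1$. By \eqref{steady}, $|Z_\kappa(T)|\ge1-\eta$. Let $\phi=\arg Z_\kappa(T)$.

The graph of $p(\cdot-\phi)+1-\nu$ also has action $2\pi$. If our curve lay strictly below this graph at time $T$, Green's theorem would give zero area to the annulus between them. Hence there is $\alpha^*$ with
\[
\dot X(T;\alpha^*,1)\ge p\big(X(T;\alpha^*,1)-\phi\big)+1-\nu .
\]

Now consider the given sequence. By \eqref{steady}, $\bar\theta(T_N+T)-\varphi_N$ is within $4\eta$ of $\phi$ modulo $2\pi$. By \eqref{approx} and the choice of $\eta$, we have $\dot x_j>p(x_j)$ at time $T_N+T$ for large $N$. By \eqref{xj}, from then on $x_j$ solves \eqref{forced} with the limiting coupling $\kappa$ and a torque $\tau>\nu$. Lemma \ref{Lpend}(3) gives $x_j\to\infty$.
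\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Lemma \ref{Lkc} gives $\kappa_c\to1$.

\smallskip\noindent$\bullet$ Step 1 (upper bound). Fix $\varepsilon>0$. We claim that, for large $N$ and $\Theta^0\in\cE_N$, the solution locks for every $\kappa\ge\kappa_T+\varepsilon$. Otherwise there is a sequence of solutions that do not lock, with couplings $\kappa_N\ge\kappa_T+\varepsilon$. By Proposition \ref{Plarge}, we may assume $\kappa_N\to\kappa\in(\kappa_T,\infty)$.

By Lemma \ref{Lpend}(1), there is $\nu>1$ such that $(\nu,\kappa)$ has no running solution. Apply Proposition \ref{Pcluster} with $\eta$ small. For large $N$, every $x_j$ eventually solves \eqref{forced} with $\sup|\tau|<\nu$. By Lemma \ref{Lpend}(2) all $x_j$ are bounded. Proposition \ref{Ploj} gives a contradiction.

\smallskip
No solution locks for $\kappa<\kappa_c$. This completes the proof when $m=0$, so let $m>0$.

\smallskip\noindent$\bullet$ Step 2 (lower bound in assertion (1)). After a reflection and a relabeling, $\nu_1=M$. Fix $\kappa\in(1/2,\kappa_T)$ and any sequence $\Theta^0\in\cE_N$. By Proposition \ref{Platency}, the label $\alpha_1$ is a continuous function of the coupling $\kappa'$, and
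\[
\alpha_1(\kappa')=\Big(\frac1{2\lambda(\kappa')}+o(1)\Big)\log N .
\]
Since $\lambda$ is strictly increasing, the oscillation of $\alpha_1$ on any fixed interval $[\kappa,\kappa+\varepsilon]$ tends to infinity. So we can choose $\kappa_N\ge\kappa$ with $\kappa_N\to\kappa$ and $\alpha_1(\kappa_N)\equiv\alpha^*$ modulo $2\pi$. By Lemma \ref{Lescape}, $\kpc\ge\kappa$ for large $N$. The sequence was arbitrary, so $\kpc\to\kappa_T$ uniformly on $\cE_N$.

\smallskip\noindent$\bullet$ Step 3 (assertion (2)). By $(\cF_2)$ and a reflection, there are sets $J_N$ with $|J_N|\ge\frac12\log N$ on which $\nu_j\to1$ uniformly. Let $\cE_N'$ be the event that, for every $t\le\log^2N$, the points $\psi_j(t)$, $j\in J_N$, meet every arc of length $(\log N)^{-1/2}$.

The velocities $\dot\psi_j$ are bounded. So it suffices to test $O(\log^3N)$ pairs consisting of a time and an arc of a quarter of that length. Each test fails with probability at most $e^{-c\sqrt{\log N}}$. Hence $\mathbb P(\cE_N')\to1$.

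Suppose that, for infinitely many $N$, some $\Theta^0\in\cE_N\cap\cE_N'$ gives locking at a coupling $\kappa_N\le\kappa_T-\eta$. Then $\kappa_N\ge\kappa_c>1/2$, and we may assume $\kappa_N\to\kappa<\kappa_T$. On $\cE_N'$ we can choose $j\in J_N$ with $\alpha_j\to\alpha^*$ modulo $2\pi$. This contradicts Lemma \ref{Lescape}. \qed

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C1}}\label{S6}

\subsection{Proof of Theorem \ref{T2}}
Let $m=0$. After a dilation, a reflection and a relabeling, $\nu_1=M=1$. By Theorem \ref{T1}, it suffices to consider $\kappa_c<\kappa\le2$. In particular $\kappa>1$.

Divide $[-1,1]$ into $\lceil\sqrt N\rceil$ equal bins, and the circle into $\lceil\sqrt N\rceil$ equal arcs. Let $\cE_N''$ be the following event: whenever a bin contains the frequencies of $n$ oscillators, no arc contains the initial phases of more than $(1+n/\sqrt N)\log N$ of them. By the Chernoff bound, each pair of a bin and an arc violates this with probability at most $(e/\log N)^{\log N}$. So $\mathbb P(\cE_N'')\to1$.

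We show that, for large $N$ and each $\kappa\in(\kappa_c,2]$, almost every $\Theta^0\in\cE_N\cap\cE_N''$ gives locking. The set of pairs $(\Theta^0,\kappa)$ that give locking is Borel, so the theorem then follows from Fubini's theorem. All constants below are uniform in $\kappa$.

\smallskip\noindent$\bullet$ Step 1 (all but a polynomially small fraction join the cluster). Apply Proposition \ref{Pcluster} with $\eta=1/200$. If $|\nu_j|\le1/100$, then $|\dot x_j+\kappa\sin x_j|\le0.025$. So, modulo $2\pi$, either $|x_j|\le0.04$ eventually, or $|x_j-\pi|\le0.04$ for all $t\ge T_N+T$. Let $\cA$ be the set of such indices of the first kind.

For two indices $j,k$ of the second kind, choose lifts near $\pi$. Their difference solves $\dot z=\nu_j-\nu_k+q(t)z$ with $q\ge1/2$, and it is bounded. Thus $|z|\le2|\nu_j-\nu_k|$ at time $T_N+T$.

At all times, the distance $\delta(t)$ between $\theta_j$ and $\theta_k$ on the circle satisfies $|\dot\delta|\le|\nu_j-\nu_k|+\kappa R\delta$. By Proposition \ref{Platency}, $\int_0^{T_N+T}R\le C$. Gr\"onwall's inequality, backward in time, gives $\delta(0)\le C|\nu_j-\nu_k|\log N$. In each bin, the initial phases of the second kind therefore occupy $O(\log N)$ arcs. On $\cE_N''$ their total number is $O(\sqrt N\log^2N)$. Together with $(\cF_3)$, this gives
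\[
|\cA|\ge(1-\varepsilon)N,\qquad \varepsilon:=N^{-c},
\]
for some $c>0$. Put $\vartheta=\varepsilon^{1/10}$ and $\gamma=1/(2\log N)$. Then $\vartheta/\gamma\to0$.

\smallskip\noindent$\bullet$ Step 2 (reduction to one free phase). Take $\theta^*$ and $H\in[1,2]$ from Lemma \ref{Lkc}. Lift $\theta_\cA$ so that eventually $\cD(\theta_\cA)\le0.1$. From now on, put $x_j=\theta_j-|\cA|^{-1}\sum_{k\in\cA}(\theta_k-\theta_k^*)$. Then $\dot x_j=\nu_j+f_x(x_j)$, where
\[
f_x(s):=\kappa\av{\sin(x-s)}-\frac1{|\cA|}\sum_{k\in\cA}\big(\nu_k+\kappa\av{\sin(x-x_k)}\big),\qquad f_{\theta^*}(s)=-H\sin s .
\]
For two solutions $x,\tilde x$ in these coordinates, whose $\cA$-parts have diameter at most $0.1$, set
\[
\rho_0=\cD(x_\cA-\tilde x_\cA),\qquad \rho_{\rm out}=\frac1N\sum_{k\notin\cA}|e^{\ii x_k}-e^{\ii\tilde x_k}| .
\]
The vector $z=x-\tilde x$ has mean zero on $\cA$, so $|z_k|\le\rho_0$ there. We have
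\begin{equation}\label{contract}
\|f_x-f_{\tilde x}\|_{C^1}\le C(\rho_0+\rho_{\rm out}),\qquad \dot\rho_0\le-\rho_0/2+C\rho_{\rm out}.
\end{equation}
Here and below, differential inequalities hold almost everywhere. To check the second one, let $z_i$ and $z_j$ be the largest and smallest entries of $z_\cA$. The indices in $\cA$ contribute at most $-\kappa(1-\varepsilon)\cos(0.1)\rho_0$ to $\dot z_i-\dot z_j$. The other indices contribute $O(\rho_{\rm out}+\varepsilon\rho_0)$.

Taking $\tilde x=\theta^*$, we find that eventually
\begin{equation}\label{near}
\cD(x_\cA-\theta^*_\cA)\le C_1\varepsilon,\qquad\text{and hence}\qquad\|f_x+H\sin\|_{C^1}\le C\varepsilon .
\end{equation}

Let $k\notin\cA\cup\{1\}$. By $(\cF_3)$, the function $\nu_k-H\sin s$ has slope of modulus at least $2\gamma$ at its zeros. On the closed $\vartheta$-neighborhoods of these zeros, $|f_x'|\ge\gamma$. Outside them, $|\nu_k-H\sin s|\ge\gamma\vartheta$, which is much larger than $\varepsilon$. Hence $x_k$ eventually stays in one such neighborhood $I_k$. Let $\mathcal S$ and $\mathcal U$ be the sets of these indices with $f_x'<0$ and $f_x'>0$ on $I_k$, respectively.

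Only $x_1$ may still be unbounded. If $H>1+\vartheta^2$, then \eqref{near} gives $1+f_x(\pi/2)<0<1+f_x(-\pi/2)$. So $x_1$ is bounded and the solution locks. Assume from now on that $1\le H\le1+\vartheta^2$.

\smallskip\noindent$\bullet$ Step 3 (an adapted distance for the free phase). Let $\mathcal T$ be the closed set of configurations that satisfy the first inequality in \eqref{near} and have $x_k\in I_k$ for $k\in\mathcal S\cup\mathcal U$. Put $v(s)=1/(1+\vartheta^2-\sin s)$. Then $1/3\le v\le\vartheta^{-2}$ and $v|\cos s|\le1/\vartheta$. On $\mathcal T$ we have $1+f_x=H/v+O(\vartheta^2)$, and so
\begin{equation}\label{slow}
\frac{(v(1+f_x))'}{v}=f_x'+v\cos s\,(1+f_x)=O(\vartheta).
\end{equation}
For two solutions in $\mathcal T$, define
\[
\rho_1=\max\Big\{\frac{\rho_0}{\sqrt\varepsilon},\,\max_{k\in\mathcal S}|z_k|\Big\},\qquad\rho_2=\Big|\int_{\tilde x_1}^{x_1}v\,ds\Big|,\qquad\rho_3=\max_{k\in\mathcal U}|z_k|,
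\]
with empty maxima equal to zero. Let $\rho=\max\{\rho_1,\rho_2,\rho_3\}$. Then $\rho_{\rm out}\le3\varepsilon\rho$ and $\|f_x-f_{\tilde x}\|_\infty\le C\vartheta^5\rho$. By \eqref{contract} and \eqref{slow},
\begin{equation}\label{split}
\dot\rho_1\le-\gamma\rho_1+C\vartheta\rho,\qquad|\dot\rho_2|\le C\vartheta\rho,\qquad\dot\rho_3\ge\gamma\rho_3-C\vartheta\rho .
\end{equation}

\noindent$\diamond$ Case A ($\mathcal U=\emptyset$). A suitable lift of $\theta^*$ lies in $\mathcal T$. Let $\tilde x$ be this equilibrium, with first coordinate $\theta_1^*+2\pi n$. For large $|n|$, we have $\rho_2>\rho_1$ at a time from which $x$ stays in $\mathcal T$. While $\rho_2\ge\rho_1$, \eqref{split} gives
\[
\frac d{dt}(\rho_2-\rho_1)\ge\gamma\rho_1-2C\vartheta\rho_2\ge-\gamma(\rho_2-\rho_1).
\]
So $\rho_2$ never vanishes, that is, $x_1$ never reaches $\theta_1^*+2\pi n$. Using both signs of $n$, we see that $x_1$ is bounded. The solution locks by Proposition \ref{Ploj}.

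\smallskip\noindent$\diamond$ Case B ($\mathcal U\neq\emptyset$). Suppose that two distinct solutions stay in $\mathcal T$ forever and differ initially only in the coordinates in $\mathcal U$. While $\rho_3\ge\rho_1+\rho_2$, \eqref{split} gives
\[
\frac d{dt}(\rho_3-\rho_1-\rho_2)\ge\frac\gamma2\rho_3 .
\]
Then $\rho_3$ is unbounded, contrary to $\rho_3\le2\vartheta$. By Fubini's theorem, the closed set of points whose forward orbit stays in $\mathcal T$ is therefore null. For fixed $\kappa$ there are countably many choices of $\cA$, of the intervals $I_k$, of the lifts, and of an integer entrance time. The flow preserves null sets, so Case B occurs only for a null set of $\Theta^0$. \qed

\subsection{Proof of Corollary \ref{C1}}
Almost surely $M\ge\cD(\cV)/2\to\infty$. For every $L$,
\[
\Var(\cV)\le2L^2+\cD(\cV)^2\,\frac{\#\{j:|\nu_j|>L\}}N .
\]
By the law of large numbers, $\Var(\cV)/M^2\to0$. Lemma \ref{Lkc} then gives $\kappa_c/M\to1$. A dilation of time replaces $(\cV,\kappa,m)$ by $(\cV/\kappa_c,\kappa/\kappa_c,\mu)$. After it, $(\cF_1)$ holds almost surely, and we apply Theorem \ref{T1} conditionally on the frequencies.

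For the standard Gaussian law, almost surely $M\sim\sqrt{2\log N}$, and $N^{1-s^2+o(1)}$ indices satisfy $|\nu_j-\nu_c|>sM$, for each $s\in(0,1)$. The relative gap between the two largest values of $|\nu_j-\nu_c|$ is of order $1/\log N$ in probability. For the Lorentzian law, $\nu_c$ is bounded in probability, and the largest values of $|\nu_j|/N$ converge in law to the largest points of a Poisson process with a diffuse intensity.

Thus $(\cF_2)$ holds in the Gaussian case. In both cases the inequalities in $(\cF_3)$ hold with probability tending to one. Every subsequence has a further subsequence along which $(\cF_3)$ holds almost surely, and Theorem \ref{T2} applies there. \qed

\section{Conclusion and future directions}\label{S7}

For ensembles with a narrow bulk of frequencies and a thin tail, the threshold for locking from random phases is that of the fastest oscillator, viewed as a pendulum. It agrees asymptotically with the threshold for the existence of a phase-locked state exactly when the normalized inertia is at most $m_T$. Our statements hold with probability tending to one, and we make no claim about almost every initial configuration at fixed $N$. Three cases are not covered.
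\begin{itemize}
\item For standard Gaussian frequencies and fixed $m>0$, we have $m\kappa_c\to\infty$. Theorem \ref{T1} suggests $\kpc\sim\frac{\pi^2}8m\log N$. A proof along our lines would require a quantitative form of Lemma \ref{Lanti}.
\item For a fixed law with compact support, $(\cF_1)$ fails. The drifting oscillators then affect the mean field at leading order.
\item We do not know whether Theorem \ref{T2} extends to $0<m<m_T$, or whether exceptional couplings $\kappa>\kappa_c$ actually occur in it.
\end{itemize}

\appendix
\section{Proof of Lemma \ref{Lpend}}\label{App}

If $m=0$, a running solution exists exactly when $\nu>\kappa$. If $\sup|\tau|<\kappa$, a solution of \eqref{forced} cannot cross $\pi/2$ upward or $-\pi/2$ downward, modulo $2\pi$. This proves the lemma in that case.

Let $m>0$ and $\nu>0$. Consider
\begin{equation}\label{P}
P'(x)=\nu-\kappa\sin x-\sqrt{2P_+/m},\qquad P_+=\max\{P,0\}.
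\end{equation}
The right side is continuous and nonincreasing in $P$. So solutions are unique forward in $x$, and the period map is continuous. It raises very negative values and lowers very large ones. Hence \eqref{P} has a $2\pi$-periodic solution $P$. If $P>0$, then $\sqrt{2P/m}$ is a running solution.

\smallskip\noindent$\bullet$ Step 1 (subsolutions). Suppose that a positive periodic $C^1$ function $q$ satisfies $mqq'+q+\kappa\sin x<\nu$. At a minimum point of $P-mq^2/2$, equation \eqref{P} gives $\sqrt{2P_+/m}>q$. So $P>mq^2/2$ everywhere, and $(\nu,\kappa)$ has a running solution. Small constants $q$ show that $\kappa_T\ge1$.

\smallskip\noindent$\bullet$ Step 2 (assertion (1)). Let $p$ be a running solution for $(\nu,\kappa)$. The function $Q(x)=\frac12(p(x)^2+p(x+\pi)^2)$ satisfies
\[
mQ'+p(x)+p(x+\pi)=2\nu .
\]
At a maximum of $Q$ this gives $2Q\le4\nu^2$. Hence $p\le2\nu$ everywhere. Integrating \eqref{running} over $[0,\pi]$ now gives $2\kappa\le\pi\nu+2m\nu^2$, so $\kappa_T<\infty$.

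For $s\in(0,1)$, the function $q=\sqrt s\,p$ satisfies
\[
mqq'+q+s\kappa\sin x=s\nu+(\sqrt s-s)p\le(2\sqrt s-s)\nu .
\]
By Step 1, $(\nu',s\kappa)$ has a running solution whenever $\nu'>(2\sqrt s-s)\nu$. Note that $2\sqrt s-s<1$.

If $\kappa<\kappa_T$, we apply this to a running solution with torque $1$ and a larger coupling. If $\kappa>\kappa_T$, we choose $s<1$ with $s\kappa>\kappa_T$, and then $\nu>1$ with $(2\sqrt s-s)\nu<1$. A running solution for $(\nu,\kappa)$ would yield one for $(1,s\kappa)$, which is impossible.

\smallskip\noindent$\bullet$ Step 3 (assertion (2)). Since there is no running solution, $P$ has a minimum $P(x_0)\le0$. By \eqref{P}, $\nu=\kappa\sin x_0$. The function $\tilde P=P-P(x_0)\ge P_+$ thus satisfies
\[
\tilde P(x)\le\kappa(x-x_0)^2/2\qquad\text{for }x\ge x_0 .
\]
Along a solution of \eqref{forced}, put $W=\frac m2(\dot x_+)^2-\tilde P(x)$. Where $W>0$ we have $\dot x>\sqrt{2P_+/m}$, and
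\[
\dot W=\dot x\big(\tau-\nu-\dot x+\sqrt{2P_+/m}\big)\le-(\nu-\sup\tau)\dot x<0 .
\]
So $W$ is positive only on an initial interval, during which $x$ increases by a bounded amount. Afterwards $\dot x\le\sqrt{2\tilde P(x)/m}$. For every integer $n$, this gives
\[
\dot x\le\sqrt{\kappa/m}\,(x-x_0-2\pi n)\qquad\text{whenever }x\ge x_0+2\pi n .
\]
By Gr\"onwall's inequality, $x$ cannot cross $x_0+2\pi n$ upward. Hence $x$ is bounded above. The same argument applies to $-x$.

\smallskip\noindent$\bullet$ Step 4 (assertion (3)). At a time when $\dot x=p(x)$, we have $m\frac d{dt}(\dot x-p(x))=\tau-\nu>0$. So $\dot x>p(x)\ge\min p>0$ for all time. \qed

\end{document}
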